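\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,cite}

\newtheorem{tm}{Theorem}
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}

\newcommand{\rem}{\medskip\noindent\textsl{REMARK:}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\brd}{\cB(R,\delta)}

\begin{document}

\begin{abstract}
Bass and Gr\"ochenig showed that $\cO(R^d\log R^d)$ random points yield,
with high probability, a sampling inequality for all band-limited functions
concentrated on a cube of volume $R^d$. We give a short proof with better
constants. It needs no prolate spheroidal functions and no
finite-dimensional approximation, and it quotes no matrix concentration
inequality or trace inequality. The main step is the computation of one
second derivative.
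\end{abstract}

\title[A Short Proof of the Relevant Sampling Theorem]
{A Short Proof of the Relevant Sampling Theorem for Band-limited Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Finitely many samples cannot control the norm of every band-limited
function, since some nonzero function vanishes at all the sampling points.
They can, however, control those functions whose energy lies mostly in the
region being sampled. Bass and Gr\"ochenig call this \emph{relevant
sampling}. For random points in a cube of volume $R^d$ they showed
in~\cite{BG10} that $\cO(R^{2d})$ samples are enough, and in~\cite{BG13}
they reduced this number to $\cO(R^d\log R^d)$. The purpose of this note is
to give a simpler proof of the second result.

We keep the notation of~\cite{BG13}. With
$\hat f(\xi)=\int_{\rd}f(x)e^{-2\pi i x\cdot\xi}\,dx$, put
$$
\cB=\{f\in L^2(\rd):\supp\hat f\subseteq[-1/2,1/2]^d\}.
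$$
Write $C_R=[-R/2,R/2]^d$ and $\|f\|_{2,R}^2=\int_{C_R}|f(x)|^2\,dx$. The
functions to be sampled are those in
$$
\brd=\{f\in\cB:\|f\|_{2,R}^2\ge(1-\delta)\|f\|_2^2\}.
$$

\begin{tm}\label{main0}
Let $R\ge2$, $\delta,\epsilon\in(0,1)$, and $\nu\in(0,1/2)$. Draw
$x_1,\dots,x_r$ independently from the uniform distribution on $C_R$, where
\begin{equation}\label{eq:r}
r\ge\frac{R^d}{\nu^2}\log\frac{R^d}{\epsilon}\,.
\end{equation}
Then, with probability at least $1-\epsilon$, every $f\in\brd$ satisfies
\begin{equation}\label{eq:samp}
\frac{r}{R^d}\Big(\frac12-\frac\delta2-\nu\Big)\|f\|_2^2
\le\sum_{j=1}^r|f(x_j)|^2\le r\|f\|_2^2\,.
\end{equation}
\end{tm}

This contains the main theorem \cite[Thm.~1]{BG13}. That theorem requires
the larger sample size
$r\ge R^d\,\frac{1+\nu/3}{\nu^2}\log\frac{2R^d}{\epsilon}$ and asserts
\eqref{eq:samp} with the smaller lower bound
$\frac{r}{R^d}(\frac12-\delta-\nu-12\delta\kappa)\|f\|_2^2$, where
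$\kappa=e^{d\pi}$. (Numbering and constants refer to the arXiv version
of~\cite{BG13}.)

The proof in~\cite{BG13} applies Tropp's matrix Bernstein
inequality~\cite{Tro12} on a span of prolate spheroidal functions. To pass
from this span to $\brd$, it uses the eigenvalue distribution of the
time-frequency limiting operator, a Plancherel--P\'olya inequality, and a
deviation bound for the number of samples in a unit cube. The extensions
in~\cite{FX19,Vel17} follow the same approach. One can avoid the truncation
by quoting a dimension-free concentration inequality, such as those of Hsu,
Kakade and Zhang~\cite{HKZ12}, Minsker~\cite{Min17}, or Moeller and
Ullrich~\cite{MU21}. The difficulty then lies in the quoted result:
\cite{Tro12,HKZ12,Min17} rest on Lieb's concavity theorem~\cite{Lieb73},
and~\cite{MU21} on the noncommutative Khintchine inequality.

We follow the scheme of~\cite{HKZ12}, but carry it out directly on $\cB$ and
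use that each sample contributes a projection of rank one. Lieb's theorem
can then be replaced by two differential inequalities for a function of one
real variable, $g''\ge0$ and $g''\le-g'$. Besides the spectral theorem and
the basic properties of the trace, only the scalar inequalities of Jensen
and Markov are needed.

Section~2 proves a lower bound, with an additive error, for the samples of
all functions in $\cB$. Section~3 obtains Theorem~\ref{main0} by choosing
the parameters. The appendix recalls how to differentiate an operator
exponential.

\section{Random Projections on $\cB$}

We begin by expressing the samples through operators on $\cB$.

\textbf{The Reproducing Kernel.}
Define $k_x\in\cB$ by
$\widehat{k_x}(\xi)=e^{-2\pi i x\cdot\xi}\chi_{[-1/2,1/2]^d}(\xi)$.
Fourier inversion and Plancherel's theorem give
\begin{equation}\label{eq:kernel}
f(x)=\langle f,k_x\rangle\quad\text{for } f\in\cB,
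\qquad\text{and}\qquad\|k_x\|_2=1 .
\end{equation}
Let $T_jf=\langle f,k_{x_j}\rangle k_{x_j}$. This orthogonal projection of
rank one depends continuously on $x_j$ in the trace norm, because
$x\mapsto k_x$ is continuous in $L^2$. Its mean $M=\E T_j$ is therefore a
positive trace class operator, and
\begin{equation}\label{eq:forms}
\langle T_jf,f\rangle=|f(x_j)|^2,\qquad
\langle Mf,f\rangle=\frac{\|f\|_{2,R}^2}{R^d},\qquad
\tr T_j=\tr M=1 .
\end{equation}

Throughout, $\psi(u)=e^u-1-u$. This function is nonnegative on $\mathbb R$
and increasing on $[0,\infty)$.

\begin{prop}\label{prop1}
Let $x_1,\dots,x_r$ be independent and uniform in $C_R$. Let $t,u>0$ and
$0\le\theta\le1-e^{-t}$. Outside an event of probability at most
$r(t-\theta)/\psi(u)$, we have
\begin{equation}\label{eq:additive}
t\sum_{j=1}^r|f(x_j)|^2\ge\frac{\theta r}{R^d}\|f\|_{2,R}^2-u\|f\|_2^2
\qquad\text{for all } f\in\cB .
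\end{equation}
\end{prop}

\noindent\emph{Proof.}
Set
$$
H_n=\sum_{j=1}^n(\theta M-tT_j),\qquad H_0=0 .
$$
By~\eqref{eq:forms}, inequality~\eqref{eq:additive} says that the compact
self-adjoint operator $H_r$ has no eigenvalue greater than $u$. To detect
large eigenvalues we use the functional
$$
\Phi(L)=\tr(e^L-I),
$$
which is finite and continuous on the self-adjoint trace class operators
(see the appendix). In particular, every expectation below is the integral
of a continuous function over a compact set. We need the following two
bounds.

\begin{lemma}\label{help1}
Let $L$ and $B$ be self-adjoint trace class operators, and let $s\ge0$. Then
\begin{equation}\label{eq:lower}
\Phi(L-sB)\ge\Phi(L)-s\tr(Be^L).
\end{equation}
If $B$ is an orthogonal projection of rank one, then also
\begin{equation}\label{eq:upper}
\Phi(L-sB)\le\Phi(L)-(1-e^{-s})\tr(Be^L).
\end{equation}
\end{lemma}

\begin{proof}
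Put $g(s)=\Phi(L-sB)$ and $W=W(s)=e^{L-sB}$. Duhamel's formula
$W'=-\int_0^1W^\alpha BW^{1-\alpha}\,d\alpha$ (see the appendix) and the
cyclicity of the trace give
$$
g'(s)=-\tr(BW),\qquad
g''(s)=\int_0^1\tr\big(BW^\alpha BW^{1-\alpha}\big)\,d\alpha .
$$
The operators $BW^\alpha B$ and $W^{1-\alpha}$ are positive, so the trace of
their product is nonnegative. Hence $g''\ge0$ and $g(s)\ge g(0)+sg'(0)$,
which is~\eqref{eq:lower}.

Now let $B$ be the projection onto the span of a unit vector $v$. Jensen's
inequality for the concave functions $\lambda\mapsto\lambda^\alpha$ and
$\lambda\mapsto\lambda^{1-\alpha}$, applied to the spectral measure of $W$
at $v$, yields
\begin{align*}
\tr\big(BW^\alpha BW^{1-\alpha}\big)
&=\langle W^\alpha v,v\rangle\,\langle W^{1-\alpha}v,v\rangle\\
&\le\langle Wv,v\rangle^\alpha\,\langle Wv,v\rangle^{1-\alpha}=\tr(BW).
\end{align*}
Thus $g''\le-g'$. So $e^sg'(s)$ is nonincreasing, and
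$g'(s)\le e^{-s}g'(0)$. Integration gives~\eqref{eq:upper}.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop1}]
Fix $x_1,\dots,x_{n-1}$ and put $L=H_{n-1}+\theta M$, so that $H_n=L-tT_n$.
Write $\mathbb E_n$ for the average over $x_n$. We use, in this order,
\eqref{eq:upper} with $B=T_n$, the fact that $\tr(Me^L)\ge0$, and
\eqref{eq:lower} with $B=M$:
\begin{align*}
\mathbb E_n\Phi(H_n)&\le\Phi(L)-(1-e^{-t})\tr(Me^L)\\
&\le\Phi(L)-\theta\tr(Me^L)\\
&\le\Phi(L-\theta M)=\Phi(H_{n-1}).
\end{align*}
By independence and induction, $\E\Phi(H_r)\le\Phi(0)=0$.

Let $\lambda_k$ be the eigenvalues of $H_r$. Since $\tr H_r=-r(t-\theta)$,
$$
\E\sum_k\psi(\lambda_k)=\E\big(\Phi(H_r)-\tr H_r\big)\le r(t-\theta).
$$
All terms of the sum are nonnegative, so the sum is at least $\psi(u)$
whenever some $\lambda_k$ exceeds $u$. By Markov's inequality, this happens
with probability at most $r(t-\theta)/\psi(u)$.
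\end{proof}

The ideas in this argument have the following sources. The description of
the samples by operators of rank one is taken from~\cite{BG13}. The use of
the trace exponential for tail bounds is due to Ahlswede and
Winter~\cite{AW02}, and its supermartingale form to Oliveira~\cite{Oli09}
and Tropp~\cite{Tro11}. The closest earlier work is~\cite{HKZ12}, where
$\psi$ is used in the same way to remove the dimension. As a statement,
Proposition~\ref{prop1} is a minor variant of the generic tail inequality of
that paper. The two bounds of Lemma~\ref{help1} are classical for matrices.
The first is Klein's inequality (see~\cite{Car10}), and the second is the
rank-one case of the Golden--Thompson inequality~\cite{Gol65,Tho65}. The
estimate for $g''$ is an instance of a familiar bound for the Duhamel
two-point function~\cite{DLS78}. What we add is the observation that these
two bounds, which come from a single computation, suffice for the whole
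sampling theorem.

\section{From Random Projections to Relevant Sampling}

For $f\in\brd$, the error term in~\eqref{eq:additive} can be absorbed into
the main term. This gives a probability estimate for every sample size.

\begin{tm}\label{main}
Let $R\ge2$, $\delta\in(0,1)$, $\nu\in(0,1/2)$, and $r\ge1$. If
$x_1,\dots,x_r$ are independent and uniform in $C_R$, then~\eqref{eq:samp}
holds for all $f\in\brd$ with probability at least
\begin{equation}\label{eq:prob}
1-R^d\exp\Big(-\frac{\nu^2r}{R^d}\Big).
\end{equation}
\end{tm}

\begin{proof}
By~\eqref{eq:kernel} we have $|f(x)|\le\|f\|_2$, so the upper bound
in~\eqref{eq:samp} always holds. Write $\rho=r/R^d$. We may assume
that~\eqref{eq:prob} is positive, and then
\begin{equation}\label{eq:rho}
\nu^2\rho>\log R^d\ge\log2>\tfrac23 .
\end{equation}
Since $e^{-3/2}<1/4$, Proposition~\ref{prop1} applies with
$$
t=\tfrac32,\qquad\theta=\tfrac34,\qquad u=\tfrac32\nu\rho .
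$$
For $f\in\brd$, inequality~\eqref{eq:additive} then gives
$$
\sum_{j=1}^r|f(x_j)|^2\ge\frac\rho2\|f\|_{2,R}^2-\nu\rho\|f\|_2^2
\ge\rho\Big(\frac12-\frac\delta2-\nu\Big)\|f\|_2^2 ,
$$
which is the lower bound in~\eqref{eq:samp}.

It remains to estimate the exceptional event. The density $2(1-\alpha)$ on
$[0,1]$ has mean $1/3$, so Taylor's formula and Jensen's inequality give
$$
\psi(u)=u^2\int_0^1(1-\alpha)e^{\alpha u}\,d\alpha\ge\frac{u^2}{2}e^{u/3}.
$$
Using~\eqref{eq:rho} and $\nu/2\ge\nu^2$, we conclude that
$$
\frac{r(t-\theta)}{\psi(u)}
\le\frac{2}{3\nu^2\rho}\,R^de^{-\nu\rho/2}
\le R^de^{-\nu^2\rho},
$$
as required.
\end{proof}

Under condition~\eqref{eq:r}, the quantity~\eqref{eq:prob} is at least
$1-\epsilon$. This proves Theorem~\ref{main0}.

\rem\ Theorem~\ref{main} also contains the quantitative statement
\cite[Thm.~9]{BG13}, whose lower sampling bound and probability bound are
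both smaller than ours. Two steps in the arXiv version of~\cite{BG13} do not
give the constants stated there. The proof of Proposition~2 omits the factor
$1/2$ in the exponent of Tropp's inequality. The proof of Lemma~7 bounds
$\|Ef\|_2\|Ff\|_2$ by $\frac{\delta}{1-\alpha}\|f\|_2^2$, whereas Lemma~5
provides only $(\frac{\delta}{1-\alpha})^{1/2}\|f\|_2^2$. The argument above
shows that Theorems~1 and~9 of that paper are nevertheless true as stated.

\rem\ The constant $1/2$ in~\eqref{eq:samp} can be brought close to $1$. For
$\eta\in(0,1)$, take $t=\eta$, $\theta=\eta-\eta^2/2$, and
$u=\eta^2r/(2R^d)$ in Proposition~\ref{prop1}. Then
$$
\sum_{j=1}^r|f(x_j)|^2\ge\frac{r}{R^d}(1-\delta-\eta)\|f\|_2^2
\qquad\text{for all } f\in\brd,
$$
except with probability at most $R^du/\psi(u)\le R^d/(e^{u/2}-1)$. Here we
used $e^u-1\ge ue^{u/2}$. This probability is at most $\epsilon$ once
$r\ge4\eta^{-2}R^d\log(1+R^d/\epsilon)$.

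\appendix

\section{Duhamel's formula}

For completeness we verify the standard facts about the exponential that
were used in Section~2. Let $X$ and $Y$ be self-adjoint trace class
operators, and let $\|\cdot\|_1$ denote the trace norm. Integrating the
derivative of $\alpha\mapsto e^{\alpha X}e^{(1-\alpha)Y}$ gives
\begin{equation}\label{eq:duhamel}
e^X-e^Y=\int_0^1e^{\alpha X}(X-Y)e^{(1-\alpha)Y}\,d\alpha .
\end{equation}
Since $\|UZV\|_1\le\|U\|\,\|Z\|_1\|V\|$, the integrand is continuous in the
trace norm, and
$$
\|e^X-e^Y\|_1\le e^{\max(\|X\|,\|Y\|)}\|X-Y\|_1 .
$$
Hence $\Phi$ is finite (take $Y=0$) and continuous. For $W(s)=e^{L-sB}$,
formula~\eqref{eq:duhamel} reads
$$
\frac{W(s+h)-W(s)}{h}=-\int_0^1W(s+h)^\alpha\,B\,W(s)^{1-\alpha}\,d\alpha .
$$
As $h\to0$, we have $W(s+h)^\alpha\to W(s)^\alpha$ in operator norm,
uniformly in $\alpha\in[0,1]$. Since $B$ is of trace class, the difference
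quotient converges in trace norm to
$-\int_0^1W(s)^\alpha BW(s)^{1-\alpha}\,d\alpha$. This justifies both
differentiations in the proof of Lemma~\ref{help1}.

\end{document}
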